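\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Th}{Theorem}
\newtheorem{Lem}{Lemma}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}

\title{A sharp form of the Kella--Yor formula for linear stochastic equations, with applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kella and Yor wrote the solution of $X_t=Y_t+\int_{(0,t]}\dd Z_s\,X_{s-}$, for a real semimartingale $Z$ and an adapted $Y$ of bounded variation, as a path-wise integral $\int_{[0,t]}U_{u,t}\,\dd Y_u$. We show that this remains a path-wise identity, for matrix-valued $Z$ with arbitrary jumps, whenever $Y$ has finite $\phi$-variation and $\int_0^1e^{-c\phi(x)/x^2}\,\dd x/x<\infty$ for all $c>0$. For convex $\phi$ this test is also necessary. As a limit in probability, the formula holds for every c\`adl\`ag adapted $Y$. For generalized Ornstein--Uhlenbeck processes in which $Z$ has a Brownian component, it holds path-wise if and only if the truncated variance $\sigma^2(x)$ of $Y$ satisfies $\sigma(x)\log\log(1/x)\to0$ as $x\downarrow0$.
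\end{abstract}

\section{Introduction}

We determine how irregular the input $Y$ can be in the representation
\begin{equation}\label{eq:KY}
X_t=\int_{[0,t]}U_{u,t}\,\dd Y_u
\end{equation}
of the solution of $X_t=Y_t+\int_{(0,t]}\dd Z_s\,X_{s-}$. Here $Z$ is a semimartingale, $Y$ is c\`adl\`ag and adapted, and $U_{u,t}$ is the stochastic exponential of $Z$ over $(u,t]$. Kella and Yor (\cite{KY}, Theorem~1) proved \eqref{eq:KY} in dimension one for $Y$ of bounded variation. Because the integrand depends on the future of $Z$, they did not expect it to extend to semimartingale inputs. We prove, in any dimension and with no restriction on the jumps of $Z$, that \eqref{eq:KY} holds for every $Y$ as a limit in probability of Riemann sums. Our main result is that it holds path by path, with convergence over all partitions at once, whenever $Y$ has finite $\phi$-variation and
\begin{equation}\label{eq:test}
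\int_0^1\exp\Bigl(-c\,\frac{\phi(x)}{x^2}\Bigr)\frac{\dd x}{x}<\infty\qquad\text{for every }c>0 .
\end{equation}
For every convex $\phi$ that fails this test, there is a counterexample in which $Y$ is deterministic and continuous and $Z$ is a Brownian motion. Thus $\phi(x)=x^2(\log\log(1/x))^\gamma$ is admissible exactly when $\gamma>1$.

As an application we let $Y$ be a L\'evy process. We obtain a condition on its characteristics which is sufficient for the path-wise formula whatever $Z$ is, and necessary when $Z$ is a L\'evy process with a Brownian component. No independence between $Y$ and $Z$ is assumed. The dividing line lies inside the class of pure-jump processes of Blumenthal--Getoor index $2$.

Solutions in terms of stochastic integrals are due to Yoeurp and Yor \cite{YY} and Jacod \cite{J79,J82}. For c\`adl\`ag adapted $Y$ and invertible $I+\Delta Z$, Jaschke \cite{Jaschke} and, for matrices, Duan and Yan \cite{DY} express $X$ through the It\^o integral of $Y_-$ against the inverse exponential. We start from their identity, and our statement on convergence in probability is a short step from it. Hirai \cite{Hirai} obtains Jaschke's formula in F\"ollmer's calculus, along a fixed sequence of partitions. Dause, Friz and Pieper \cite{DFP} prove a Duhamel formula with martingale forcing and a possibly noninvertible flow. Their flow is driven by a deterministic rough path, so it does not anticipate.

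The best previous route to a path-wise integral in \eqref{eq:KY} that we know of is Young's theorem \cite{Young} (see also \cite{DN}). It requires $\sum_n\phi^{-1}(1/n)\psi^{-1}(1/n)<\infty$, where the integrand has finite $\psi$-variation. With Taylor's exact Brownian function $\psi(x)=x^2/\log\log(1/x)$ \cite{Taylor}, this covers $\phi(x)=x^p$ for $p<2$, and it covers $\phi(x)=x^2\log^\gamma(1/x)$ only for $\gamma>2$. Yaskov \cite{Yaskov} extends Young's condition, with convergence in $L^p$ or in probability. Friz and Zorin-Kranich \cite{FZK} bound the $r$-variation of $\int_{(s,t]}(Y_{u-}-Y_s)\,\dd M_u$, for a martingale $M$ and an adapted $Y$ of finite $p$-variation, when $1/r<1/p+1/2$. We need $r=1$, for which their condition is again $p<2$. Lemma~\ref{lem:area} below supplies the endpoint.

Several tools are borrowed. Approximation at level-crossing times comes from Bichteler \cite{Bichteler} and Karandikar \cite{K95}. The exponential supermartingale is a variant of one in Barlow, Jacka and Yor \cite{BJY}. The use of Vitali's covering theorem in the negative results follows the lower bound in \cite{Taylor}.

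\section{Main result}

The filtration $(\cF_t)$ satisfies the usual conditions. Let $Z$ be a $d\times d$ matrix of semimartingales, let $Y$ be c\`adl\`ag, adapted and $\mathbb R^d$-valued, and let $X$ be the unique c\`adl\`ag adapted solution (\cite{Protter}, Theorem~V.7) of
\[
X_t=Y_t+\int_{(0,t]}\dd Z_s\,X_{s-}.
\]
We write $|\cdot|$ for the Euclidean and operator norms, and BV for bounded variation on compact intervals.

We need a version of $U_{u,t}$ for all $u\le t$ simultaneously. Let $T_1<T_2<\cdots$ be the positive times at which $|\Delta Z|>1/2$, put $\tilde Z_t=Z_t-\sum_{T_n\le t}\Delta Z_{T_n}$, and let $\cE$ solve $\cE_t=I+\int_{(0,t]}\dd\tilde Z_s\,\cE_{s-}$. Since $I+\Delta\tilde Z$ is always invertible, so are $\cE$ and $\cE_-$, and $G=\cE^{-1}$ is a semimartingale (\cite{K91}; see also \cite{DY}, Section~2). Both $\cE$ and $G$ are continuous at each $T_n$. Set
\begin{equation}\label{eq:U}
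U_{u,t}=\cE_t\biggl(\prod_{u<T_n\le t}G_{T_n}(I+\Delta Z_{T_n})\cE_{T_n}\biggr)G_u,\qquad 0\le u\le t,
\end{equation}
with later factors on the left. Then $U$ is bounded on compact sets, right-continuous in $u$, and satisfies $U_{r,t}U_{u,r}=U_{u,t}$. Checking between and at the times $T_n$ gives $U_{u,t}=I+\int_{(u,t]}\dd Z_s\,U_{u,s-}$. For $d=1$ it is the kernel of \cite{KY},
\[
U_{u,t}=e^{Z_t-Z_u-\frac12([Z]^c_t-[Z]^c_u)}\prod_{u<s\le t}(1+\Delta Z_s)e^{-\Delta Z_s}.
\]

A partition $\pi$ is a sequence $0=t_0<t_1<\cdots$ tending to infinity, with mesh $|\pi|=\sup_i(t_i-t_{i-1})$. We put $Y^\pi_t=Y_{t_{i-1}}$ for $t_{i-1}\le t<t_i$. With the convention $Y_{0-}=0$, the right-endpoint Riemann sums of \eqref{eq:KY} are
\[
X^\pi_t=U_{0,t}Y_0+\sum_{i\ge1}U_{t_i\wedge t,\,t}\,(Y_{t_i\wedge t}-Y_{t_{i-1}\wedge t}).
\]
We say that \eqref{eq:KY} \emph{holds path-wise} if, outside a single null set,
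\begin{equation}\label{eq:pathwise}
\lim_{\delta\downarrow0}\ \sup_{|\pi|\le\delta}\ \sup_{t\le T}|X^\pi_t-X_t|=0\qquad\text{for all }T<\infty .
\end{equation}
In particular the partitions may depend on the entire paths of $Y$ and $Z$.

A \emph{gauge} is a nondecreasing function $\phi:[0,\infty)\to[0,\infty)$ which vanishes exactly at $0$. The $\phi$-variation of $Y$ on $[0,T]$ is the supremum of $\sum_i\phi(|Y_{t_i}-Y_{s_i}|)$ over finite families of disjoint intervals $(s_i,t_i]\subset(0,T]$. We say that $Y$ has \emph{finite $\phi$-variation} if this is a.s.\ finite for every $T$. For c\`adl\`ag paths only the values of $\phi$ near $0$ matter.

\begin{Th}\label{th:main}
Let $Z$ be a $d\times d$ semimartingale and let $Y$ be c\`adl\`ag and adapted.
\begin{enumerate}
\item[(i)] If $Y$ has finite $\phi$-variation for a gauge $\phi$ satisfying \eqref{eq:test}, then \eqref{eq:KY} holds path-wise.
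\item[(ii)] With no assumption on the variation of $Y$, let $\pi_n$ be partitions consisting of stopping times, with $|\pi_n|\to0$ a.s. Then $\sup_{t\le T}|X^{\pi_n}_t-X_t|\to0$ in probability for every $T$. The convergence is almost sure if also $\sup_t|Y_t-Y^{\pi_n}_t|\le2^{-n}$.
\end{enumerate}
\end{Th}

The gauge $\phi(x)=x$ satisfies \eqref{eq:test}. For BV inputs, $X^\pi_t$ tends to the Lebesgue--Stieltjes integral by dominated convergence, since $u\mapsto U_{u,t}$ is bounded and right-continuous. So Theorem~1 of \cite{KY} is the case $d=1$, $\phi(x)=x$ of part (i).

The proof uses two lemmas and the following notation. For a real c\`adl\`ag adapted $W$ and $\eta>0$, the \emph{$\eta$-times} of $W$ are the stopping times
\[
\tau_0=0,\qquad\tau_{j+1}=\inf\{t>\tau_j:|W_t-W_{\tau_j}|\ge\eta\}.
\]
They increase to infinity, and $|W_{\tau_{j+1}}-W_{\tau_j}|\ge\eta$ when $\tau_{j+1}<\infty$. If $\tau$ is the first $\eta$-time strictly after $s$, then $|W_r-W_s|\le2\eta$ for $s\le r<\tau$. If $W$ is a square integrable martingale with $W_0=0$, orthogonality of increments gives
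\begin{equation}\label{eq:count}
E\,\#\{j\ge1:\tau_j\le T\}\le\eta^{-2}EW_T^2 .
\end{equation}

\begin{Lem}\label{lem:mart}
Let $M$ be a real $L^2$-bounded martingale with $M_0=0$, let $V=[M]+\langle M\rangle$, and let $\lambda>0$ and $\ell\ge3$. There is a random variable $D\ge0$ with $ED\le2\lambda e^{3-\ell}EM_\infty^2$ such that, a.s., every finite family of disjoint intervals $(s_i,t_i]$ satisfies
\[
\sum_i|M_{t_i}-M_{s_i}|\le D+\sum_i\Bigl(\lambda(V_{t_i}-V_{s_i})+\frac\ell\lambda\Bigr).
\]
\end{Lem}

\begin{proof}
Replacing $M$ by $\lambda M$, we may take $\lambda=1$. We first check that $e^{M-V}$ is a supermartingale. Let $F=e^{M-[M]}$ and $Q=e^{-\langle M\rangle}$. Since $e^{x-x^2}\le1+x+x^2$ for all real $x$, It\^o's formula gives $\dd F=F_-(\dd M+\dd[M]-\dd C)$ with $C$ nondecreasing. As $Q$ is predictable and BV,
\[
\dd(FQ)=QF_-\,\dd\bigl(M+[M]-\langle M\rangle\bigr)-QF_-\,\dd C+F_-\bigl(Q\,\dd\langle M\rangle+\dd Q\bigr).
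\]
The first term is a local martingale, and the last is nonpositive because $1+x\le e^x$. So $FQ=e^{M-V}$ is a positive local supermartingale, hence a supermartingale. The same holds for $e^{-M-V}$.

Let $\tau_j$ be the $1$-times of $M$. Put
\[
\Gamma_j=\sup_{t\ge\tau_j}\bigl(|M_t-M_{\tau_j}|-(V_t-V_{\tau_j})\bigr)
\]
if $\tau_j<\infty$, and $\Gamma_j=0$ otherwise. The maximal inequality for the two supermartingales gives $P(\Gamma_j>y)\le2e^{-y}P(\tau_j<\infty)$ for $y\ge0$. By \eqref{eq:count}, the variable $D=\sum_{j\ge1}(\Gamma_j-\ell+3)^+$ has mean at most $2e^{3-\ell}EM_\infty^2$.

If $(s,t]$ contains no $\tau_j$, then $|M_t-M_s|\le2\le\ell$. Otherwise let $\tau_j$ be the first one in it. We have $|M_{\tau_j-}-M_s|\le2$ and $|\Delta M_{\tau_j}|\le1+\Delta V_{\tau_j}$, so
\[
|M_t-M_s|\le3+(V_t-V_s)+\Gamma_j\le(V_t-V_s)+\ell+(\Gamma_j-\ell+3)^+ .
\]
Disjoint intervals use different indices $j$, and summing proves the lemma.
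\end{proof}

The second lemma says that, under \eqref{eq:test}, an It\^o integral is a.s.\ the limit of its Riemann sums over all partitions.

\begin{Lem}\label{lem:area}
Let $S$ be a real semimartingale. Let $Y$ be real, c\`adl\`ag and adapted, with finite $\phi$-variation for a gauge satisfying \eqref{eq:test}. Using a c\`adl\`ag version of $\int Y_-\,\dd S$, define for all $s\le t$
\[
a_{s,t}=\int_{(s,t]}Y_{r-}\,\dd S_r-Y_s(S_t-S_s).
\]
Then a.s., for every $T$, the supremum of $\sum_i|a_{s_i,t_i}|$ over finite families of disjoint intervals $(s_i,t_i]\subset(0,T]$ of length at most $\delta$ tends to $0$ as $\delta\downarrow0$.
\end{Lem}

\begin{proof}
Fix $T$ and let $v$ be the $\phi$-variation of $Y$ on $[0,T]$. Write $S=S_0+M+C$, where $M$ is a local martingale with bounded jumps, $M_0=0$, and $C$ is BV. The contribution of $C$ to the sum is at most
\[
\int_{(0,T]}\ \sup_{(r-\delta)^+\le s<r}|Y_{r-}-Y_s|\ |\dd C_r|,
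\]
which tends to $0$ by dominated convergence. By stopping, we may therefore assume that $S=M$ is a bounded martingale. Put $V=[M]+\langle M\rangle$.

Single short intervals are negligible:
\begin{equation}\label{eq:short}
\sup\{|a_{s,t}|:0\le s\le t\le T,\ t-s\le\delta\}\to0\qquad\text{as }\delta\downarrow0 .
\end{equation}
By compactness it is enough to consider sequences $s_n,t_n\to r$ for which either $r\notin(s_n,t_n]$ for all $n$, or $r\in(s_n,t_n]$ for all $n$. In the first case the increments of every c\`adl\`ag function tend to $0$. In the second, $a_{s_n,t_n}\to Y_{r-}\Delta M_r-Y_{r-}\Delta M_r=0$.

For $k\ge1$, let $Y^k_t$ be the value of $Y$ at its last $2^{-k}$-time in $[0,t]$, and put
\[
M^k_t=2^k\int_{(0,t]}(Y_{r-}-Y^k_{r-})\,\dd M_r .
\]
Since $|Y-Y^k|\le2^{-k}$, we have $E(M^k_\infty)^2\le EM_\infty^2$, and the increments of $[M^k]+\langle M^k\rangle$ are at most those of $V$. Doob's inequality shows that $2^{-k}\sup_t|M^k_t|\to0$ a.s.

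Let $\omega(s,t)$ be the oscillation of $Y$ on $[s,t)$, and suppose that $\omega(s,t)<2^{-k}$. Then $(s,t)$ contains at most one $2^{-k}$-time of $Y$. Call it $\tau$, and put $\tau=t$ if there is none. We have
\[
a_{s,t}=2^{-k}(M^k_t-M^k_s)+(Y^k_s-Y_s)(M_\tau-M_s)+(Y_\tau-Y_s)(M_t-M_\tau),
\]
and hence
\begin{equation}\label{eq:three}
|a_{s,t}|\le2^{-k}\bigl(|M^k_t-M^k_s|+|M_\tau-M_s|+|M_t-M_\tau|\bigr).
\end{equation}
Letting $k\to\infty$ shows that $a_{s,t}=0$ when $\omega(s,t)=0$. Say that $(s,t]$ has class $k$ if $2^{-k-1}\le\omega(s,t)<2^{-k}$. In that case $Y$ has an increment of size at least $2^{-k-2}$ within $[s,t)$. So disjoint intervals of classes $k_i$ satisfy
\begin{equation}\label{eq:budget}
\sum_i\phi(2^{-k_i-2})\le v .
\end{equation}

Fix $\eps>0$ and set
\[
\lambda_k=\eps2^k,\qquad\ell_k=\eps^24^k\phi(2^{-k-2}).
\]
For $c=\eps^2/64$, the part of the integral \eqref{eq:test} over $[2^{-k-3},2^{-k-2}]$ is at least $e^{-\ell_k}\log2$. Thus $\sum_ke^{-\ell_k}<\infty$, and in particular $\ell_k\ge3$ for large $k$. For these $k$, apply Lemma~\ref{lem:mart} with parameters $\lambda_k,\ell_k$ to both $M^k$ and $M$. By \eqref{eq:three}, every finite disjoint family of intervals of class $k$ satisfies
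\begin{equation}\label{eq:classk}
\sum_i|a_{s_i,t_i}|\le D_k+\sum_i\bigl(2\eps(V_{t_i}-V_{s_i})+3\eps\phi(2^{-k-2})\bigr).
\end{equation}
Here $D_k$ does not depend on the family, and $ED_k\le4\eps e^{3-\ell_k}EM_\infty^2$. Consequently there is an a.s.\ finite $k_0$ with $\sum_{k\ge k_0}D_k\le\eps$.

Now take any finite disjoint family in $(0,T]$. By \eqref{eq:budget} and \eqref{eq:classk}, its intervals with $\omega<2^{-k_0}$ contribute at most $\eps(1+2V_T+3v)$. There are at most $v/\phi(2^{-k_0-1})$ other intervals, and by \eqref{eq:short} their contribution tends to $0$ with $\delta$, uniformly over families. Letting $\eps\downarrow0$ and $T\uparrow\infty$ along sequences completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
For $s\le t$ define
\[
R_{s,t}=X_t-U_{s,t}X_s-(Y_t-Y_s),\qquad
A_{s,t}=\int_{(s,t]}\dd G_r\,Y_{r-}-(G_t-G_s)Y_s .
\]
Since $X_0=Y_0$ and $U_{r,t}U_{u,r}=U_{u,t}$, telescoping gives
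\begin{equation}\label{eq:tele}
X_t-X^\pi_t=\sum_{i\ge1}U_{t_i\wedge t,\,t}\,R_{t_{i-1}\wedge t,\,t_i\wedge t}.
\end{equation}

The next computation is that of \cite{Jaschke,DY}. Integration by parts in $G\cE=I$ gives $G_-\,\dd\tilde Z+\dd[G,\tilde Z]=-\dd G$. Also $\dd[G,Z]=\dd[G,\tilde Z]$, because $G$ is continuous at each $T_n$. The process $W=X-Y$ is a semimartingale with $\dd W=\dd Z\,X_-$, so
\[
\dd(GW)=\dd G\,W_-+\bigl(G_-\,\dd Z+\dd[G,Z]\bigr)X_-=-\dd G\,Y_-+G_-\,\dd(Z-\tilde Z)\,X_- .
\]
If $(s,t]$ contains no $T_n$, then $U_{s,t}=\cE_tG_s$, and therefore
\begin{equation}\label{eq:RA}
G_tR_{s,t}=G_tW_t-G_sW_s+(G_t-G_s)Y_s=-A_{s,t}.
\end{equation}
Outside one null set this holds for all such $s,t$.

Fix $T$ and let $\rho(\delta)$ be the supremum of $|R_{s,t}|$ over $s\le t\le T$ with $t-s\le\delta$. The argument for \eqref{eq:short} shows that $\rho(\delta)\to0$. Indeed, in the first case there $U_{s_n,t_n}\to I$. In the second, $U_{s_n,t_n}\to I+\Delta Z_r$, so that $R_{s_n,t_n}\to\Delta X_r-\Delta Z_rX_{r-}-\Delta Y_r=0$.

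Let $N$ be the number of $T_n\le T$, and put $H^\pi_t=\sum_iA_{t_{i-1}\wedge t,\,t_i\wedge t}$. For $t\le T$, at most $N$ of the intervals in \eqref{eq:tele} contain some $T_n$. The others form at most $N+1$ runs of consecutive intervals. By \eqref{eq:U}, the matrix $U_{u,t}\cE_u$ is the same at all right endpoints $u$ in a run. By \eqref{eq:RA}, the run contributes this matrix times an increment of $-H^\pi$. Hence
\begin{equation}\label{eq:error}
\sup_{t\le T}|X_t-X^\pi_t|\le K\Bigl(\rho(|\pi|)+\sup_{t\le T}|H^\pi_t|\Bigr)
\end{equation}
for all $\pi$, where $K$ is a finite random variable that does not depend on $\pi$.

In case (i), each coordinate of $Y$ has finite $\phi$-variation. Each coordinate of $A_{s,t}$ is a sum of $d$ terms of the form $a_{s,t}$, with $S$ an entry of $G$. Lemma~\ref{lem:area} and \eqref{eq:error} give \eqref{eq:pathwise}.

In case (ii) the partition points are stopping times, so
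\[
H^{\pi_n}_t=\int_{(0,t]}\dd G_r\,(Y_{r-}-Y^{\pi_n}_{r-}).
\]
The integrand tends to $0$ for every $r>0$ and is dominated by the locally bounded process $2\sup_{s<r}|Y_s|$. Dominated convergence for stochastic integrals (\cite{Protter}, Theorem~IV.32) gives $\sup_{t\le T}|H^{\pi_n}_t|\to0$ in probability. If the integrand is bounded by $2^{-n}$, split each entry of $G$ into a BV process and a locally bounded local martingale. The BV integrals tend to $0$ path by path. After stopping, the suprema of the martingale integrals have second moments $O(4^{-n})$ by Doob's inequality, so they tend to $0$ a.s. Both assertions now follow from \eqref{eq:error}.
\end{proof}

Partitions with the last property in (ii) can be read off the path of $Y$: take $t_{i+1}=\inf\{t>t_i:|Y_t-Y_{t_i}|\ge2^{-n}\}\wedge(t_i+2^{-n})$. So \eqref{eq:KY} has an almost sure meaning for every input. For semimartingale inputs no covariation correction appears.

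If in case (i) the processes $Y$ and $Z$ have no common jumps, then the kernel may be evaluated anywhere in each partition interval, so the integral is an ordinary Riemann--Stieltjes integral. To see this, move the evaluation point of an interval $(s,u]$ from $u$ to $\xi\in[s,u]$. For the at most $N$ intervals containing some $T_n$, the change tends to $0$ because $Y$ is continuous at $T_n$. For the others it is at most a random constant times $|Y_u-Y_s|\,|G_u-G_\xi|$. We treat this product coordinatewise, in the notation of Lemma~\ref{lem:area}. The intervals with $|Y_u-Y_s|\ge2^{-k_0}$ are bounded in number, and their terms tend to $0$ uniformly because $Y$ and $G$ have no common jumps. Classify the remaining ones by the size of $|Y_u-Y_s|$ and apply Lemma~\ref{lem:mart} to $M$ as in \eqref{eq:classk}. They contribute at most $\eps(1+V_T+v)+2^{-k_0}\int_{(0,T]}|\dd C|$, and $k_0$ may be taken as large as we like.

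We turn to the necessity of \eqref{eq:test}. Let $d=1$, and consider the following assumption.
\begin{enumerate}
\item[(B)] $Z$ is a L\'evy process, $Z_{r+\cdot}-Z_r$ is independent of $\cF_r$ for every $r$, and the Brownian component of $Z$ is $\beta B$ with $\beta>0$ and $B$ standard.
\end{enumerate}
We say that the Riemann sums \emph{diverge at $t$} if there is an $\eps>0$ such that every partition has two refinements $\pi',\pi''$ with $|X^{\pi'}_t-X^{\pi''}_t|\ge\eps$. They then converge neither as the mesh tends to $0$ nor under refinement.

\begin{Th}\label{th:sharp}
Let $\phi$ be a convex gauge for which \eqref{eq:test} fails. There is a deterministic continuous $Y$ with $\phi(|Y_t-Y_s|)\le|t-s|$ for all $s,t$, and hence of finite $\phi$-variation, with the following property. For every $Z$ satisfying {\rm(B)}, a.s.\ the Riemann sums diverge at every $t>0$ with $\Delta Z_t\ne-1$.
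\end{Th}

The times with $\Delta Z_t=-1$ must be excluded, since there $U_{u,t}=0$ for $u<t$. Under (B),
\[
L_t=\log\cE_t=\tilde Z_t-\tfrac12\beta^2t+\sum_{s\le t}\bigl(\log(1+\Delta\tilde Z_s)-\Delta\tilde Z_s\bigr)
\]
is a L\'evy process whose increments after $r$ are independent of $\cF_r$, and $L-\beta B$ is independent of $B$. Let $\Phi$ be the standard normal distribution function. Conditioning on $L-\beta B$ gives, with an absolute constant $c_0>0$,
\begin{equation}\label{eq:gauss}
P\bigl(|L_h|\ge z\beta\sqrt h\bigr)\ge1-\Phi(z)\ge c_0e^{-z^2},\qquad z\ge0,\ h>0 .
\end{equation}
The following criterion is used both here and in Section~\ref{sec:app}.

\begin{Lem}\label{lem:div}
Assume {\rm(B)}, and suppose that for every $r>0$
\begin{equation}\label{eq:limsup}
\limsup_{s\uparrow r,\ u\downarrow r}\frac{|Y_r-Y_s|\,|L_u-L_r|}{u-s}>0\qquad\text{a.s.}
\end{equation}
Then a.s.\ the Riemann sums diverge at every $t>0$ with $\Delta Z_t\ne-1$.
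\end{Lem}

\begin{proof}
By right-continuity the upper limit can be taken along rational $s$ and $u$, so it is jointly measurable in $r$ and the sample point. By Fubini's theorem, a.s.\ it is positive for almost every $r$. Fix such a sample point and a $t>0$ with $\Delta Z_t\ne-1$. Choose $t'\in(0,t)$ such that $(t',t)$ contains no $T_n$. On this interval $U_{u,t}$ is a nonzero constant multiple of $e^{-L_u}$, and $L$ is bounded. Hence there are $\kappa>0$ and a set $F\subset(t',t)$ of Lebesgue measure $m>0$ such that each $r\in F$ is interior to arbitrarily short intervals $[s,u]$ with
\begin{equation}\label{eq:bad}
|(U_{r,t}-U_{u,t})(Y_r-Y_s)|\ge\kappa(u-s).
\end{equation}

Let $\pi$ be any partition. Those intervals in \eqref{eq:bad} which lie in $(t',t)\setminus\pi$ form a Vitali cover of $F\setminus\pi$. So there are finitely many disjoint ones $[s_i,u_i]$, with interior points $r_i$ as in \eqref{eq:bad}, of total length at least $m/2$. Keep a subfamily of total length at least $m/4$ on which the product in \eqref{eq:bad} has constant sign. Let $\pi'$ be $\pi$ with these $s_i$ and $u_i$ added, and let $\pi''$ be $\pi'$ with the $r_i$ added. Then
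\[
|X^{\pi''}_t-X^{\pi'}_t|=\Bigl|\sum_i(U_{r_i,t}-U_{u_i,t})(Y_{r_i}-Y_{s_i})\Bigr|\ge\kappa m/4,
\]
and this bound does not depend on $\pi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sharp}]
Fix $c>0$ for which the integral in \eqref{eq:test} is infinite. Replacing $\phi(x)$ by $\phi(x)+x^2$ multiplies the integral by $e^{-c}$ and only strengthens the conclusion. After this replacement $q(x)=\phi(x)/x$ is continuous and strictly increasing, and $q(x)\ge x$. Moreover $q(0+)=0$, since otherwise the integral would be finite.

Let $x_1=1$, and let $x_{n+1}$ be the largest $x$ satisfying both $x\le x_n/25$ and $q(x)\le q(x_n)/25$. Put
\[
h_n=\phi(x_n),\qquad b_n=h_n/x_n^2\ge1,\qquad c'=c/25 .
\]
At least one of the two constraints on $x_{n+1}$ is an equality, so $q(x_{n+1})$ equals $b_{n+1}x_n/25$ or $b_nx_n/25$. On $[x_{n+1},x_n]$ we have $\phi(x)/x^2\ge q(x_{n+1})/x$. Substituting $w=x_n/x$ gives
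\[
\int_{x_{n+1}}^{x_n}e^{-c\phi(x)/x^2}\frac{\dd x}x\le\int_1^\infty e^{-c'(b_n\wedge b_{n+1})w}\,\dd w\le\frac{e^{-c'b_n}+e^{-c'b_{n+1}}}{c'} .
\]
Therefore
\begin{equation}\label{eq:divsum}
\sum_ne^{-c'b_n}=\infty .
\end{equation}

Let $f(t)$ be the distance from $t$ to the nearest integer, and define
\[
Y_t=\frac12\sum_{n\ge1}x_nf(t/h_n).
\]
At each step the amplitudes $x_n$ decrease, and the slopes $x_n/h_n=1/q(x_n)$ increase, by a factor of at least $25$. So for $h_{n+1}\le h\le h_n$,
\[
|Y_{t+h}-Y_t|\le\frac12\cdot\frac{25}{24}\Bigl(\frac{x_nh}{h_n}+\frac{x_{n+1}}2\Bigr)\le\max\Bigl(\frac{x_nh}{h_n},\,x_{n+1}\Bigr).
\]
Convexity gives $\phi(x_nh/h_n)\le h$, and $\phi(x_{n+1})=h_{n+1}\le h$. For $h\ge h_1$ we use $|Y_{t+h}-Y_t|\le x_1$. In all cases $\phi(|Y_{t+h}-Y_t|)\le h$.

It remains to verify \eqref{eq:limsup}. Fix $r>0$ and consider $n$ with $h_n<r$. There is an $s_n\in[r-h_n,r)$ with $|f(r/h_n)-f(s_n/h_n)|\ge1/4$. The other terms of the series change by at most $\frac12x_n(\frac1{24}+\frac1{48})=x_n/32$ in total. Hence
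\[
|Y_r-Y_{s_n}|\ge x_n/16 .
\]
The events
\[
\Bigl\{|L_{r+h_n}-L_{r+h_n/2}|\ge\beta\sqrt{c'b_nh_n/2}\Bigr\}
\]
concern disjoint time intervals, so they are independent. By \eqref{eq:gauss}, \eqref{eq:divsum} and the Borel--Cantelli lemma, infinitely many of them occur a.s. When the $n$th occurs, one of the points $u_n\in\{r+h_n/2,\,r+h_n\}$ satisfies $|L_{u_n}-L_r|\ge\frac12\beta\sqrt{c'b_nh_n/2}$. Since $x_n\sqrt{b_nh_n}=h_n$ and $u_n-s_n\le2h_n$, the upper limit in \eqref{eq:limsup} is at least $\beta\sqrt{c'/2}/64$. Lemma~\ref{lem:div} completes the proof.
\end{proof}

\section{Applications}\label{sec:app}

Let $d=1$ and let $Y$ be an adapted L\'evy process with Gaussian variance $\alpha^2$ and L\'evy measure $\nu$. When $(Y,Z)$ is a bivariate L\'evy process, $X$ is a generalized Ornstein--Uhlenbeck process. An $\cF_0$-measurable initial value can be added to $Y$ without affecting anything below. Define the truncated variance
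\[
\sigma^2(x)=\alpha^2+\int_{|y|\le x}y^2\,\nu(\dd y),
\]
and consider the condition
\begin{equation}\label{eq:levy}
\lim_{x\downarrow0}\sigma(x)\log\log(1/x)=0 .
\end{equation}
Write $\sigma_k=\sigma(2^{-k})$. Since $\sigma$ is monotone, \eqref{eq:levy} is equivalent to $\sigma_k\log k\to0$.

\subsection{L\'evy $Y$ and general $Z$}\label{sec:suff}

Assume \eqref{eq:levy}, so that $\alpha=0$. We construct a gauge which satisfies \eqref{eq:test} and for which $Y$ has finite $\phi$-variation. Choose $g_k\uparrow\infty$, $k\ge3$, growing so slowly that
\[
1\le g_k\le\sqrt{\log k},\qquad g_{k+1}\le2g_k,\qquad g_k(\sigma_k\log k)^2\to0 .
\]
The numbers $h_k=4^{-k}g_k\log k$ decrease. Let $\phi(x)=h_k$ for $2^{-k-1}<x\le2^{-k}$, with $\phi(0)=0$ and $\phi(x)=h_3$ for $x>1/8$. This gauge satisfies \eqref{eq:test}, because $\sum_kk^{-cg_k}<\infty$ for every $c>0$.

Fix $T$. Let $n_k$ be the largest number of disjoint intervals $(s,t]\subset(0,T]$ with
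\begin{equation}\label{eq:fast}
t-s<h_k,\qquad|Y_t-Y_s|>2^{-k-1}.
\end{equation}
Each $n_k$ is finite because $Y$ is c\`adl\`ag. An interval with $2^{-k-1}<|Y_t-Y_s|\le2^{-k}$ contributes $h_k$ to the $\phi$-variation, which is at most its length unless \eqref{eq:fast} holds. The number of disjoint intervals with increment larger than $1/8$ is also bounded. So it suffices to show that $\sum_kh_kEn_k<\infty$, the sum being over large $k$.

Put $r_k=2^{-k}/\log k$ and use the L\'evy--It\^o decomposition
\[
Y_t=\mu_kt+M^k_t+Q^k_t+J^k_t .
\]
Here $M^k$ and $Q^k$ are the compensated sums of the jumps with absolute size in $(0,r_k]$ and $(r_k,2^{-k}]$ respectively, and $J^k$ is the sum of the larger jumps. Below, $C$ denotes constants independent of $k$. We have
\[
|\mu_k|\le C+\int_{2^{-k}<|y|\le1}|y|\,\nu(\dd y)\le C+\sum_{j=0}^{k-1}2^{j+1}\sigma_j^2\le\frac{C\,2^k}{(\log k)^2},
\]
so $|\mu_k|h_k\le2^{-k-2}$ for large $k$. Let $\eta=2^{-k-3}$. An interval satisfying \eqref{eq:fast} is then of at least one of three kinds: it contains a jump of $J^k$, or $|Q^k_t-Q^k_s|>\eta$, or $|M^k_t-M^k_s|>\eta$.

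The expected number of jumps of $J^k$ in $(0,T]$ is $T\nu(|y|>2^{-k})$. An interval of the second kind contains an $\eta/2$-time of $Q^k$. By \eqref{eq:count}, the expected number of these times is at most $256\,T4^k\int_{r_k<|y|\le2^{-k}}y^2\,\nu(\dd y)$. Thus the first two kinds contribute to $\sum_kh_kEn_k$ at most $256\,T\int w\,\dd\nu$, where
\[
w(y)=\sum_{k\ge3:\ r_k<|y|}(\log k)^{3/2}\,(y^2\wedge4^{-k}).
\]
The function $w$ is bounded. Let $2^{-j-1}<|y|\le2^{-j}$ with $j$ large. The terms with $k>j$ sum to at most $Cy^2(\log j)^{3/2}$. An index $k\le j$ occurs only if $2^{j-k}<\log j$, so there are $O(\log\log j)$ such indices. Hence $w(y)\le Cy^2(\log j)^{7/4}$. Summation by parts and $\sigma_j^2\le C(\log j)^{-2}$ now give
\[
\int w\,\dd\nu\le C+C\sum_{j\ge3}(\log j)^{7/4}(\sigma_j^2-\sigma_{j+1}^2)\le C+C\sum_{j\ge3}\frac{\sigma_j^2(\log j)^{3/4}}j<\infty .
\]

An interval $(s,t]$ of the third kind contains an $\eta/4$-time of $M^k$. The first such time $\tau$ satisfies $|M^k_\tau-M^k_s|\le\eta/2+r_k\le3\eta/4$ for large $k$, and hence
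\[
\sup_{u\le h_k}|M^k_{\tau+u}-M^k_\tau|>\eta/4 .
\]
By \eqref{eq:count} and the strong Markov property of $M^k$, the expected number of $\eta/4$-times in $(0,T]$ with this property is at most $C4^kp_k$, where $p_k=P(\sup_{u\le h_k}|M^k_u|>\eta/4)$. Take $\lambda=96/r_k$, so that $\lambda\eta/4=3\log k$. Since $|\lambda y|\le96$ for $|y|\le r_k$,
\[
\log Ee^{\pm\lambda M^k_{h_k}}=h_k\int_{|y|\le r_k}(e^{\pm\lambda y}-1\mp\lambda y)\,\nu(\dd y)\le Ch_k\lambda^2\sigma_k^2\le Cg_k\sigma_k^2(\log k)^3=o(\log k).
\]
Doob's inequality yields $p_k\le k^{-2}$ for large $k$. The third kind therefore contributes at most $C\sum_k(\log k)^{3/2}k^{-2}<\infty$. We conclude that $Y$ has finite $\phi$-variation, and Theorem~\ref{th:main}(i) applies.

\subsection{L\'evy $Y,Z$ with a Brownian component in $Z$}

Now assume (B) and suppose that \eqref{eq:levy} fails. Then there is a $\theta>0$ with $\sigma_k\log k\ge\theta$ for infinitely many $k$. We verify \eqref{eq:limsup}.

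For such a $k$, let $M$ be the Brownian part of $Y$ plus the compensated sum of its jumps of absolute size at most $2^{-k}$. Then $M$ is independent of $Y-M$, and
\[
EM_h^2=\sigma_k^2h,\qquad EM_h^4\le3\sigma_k^4h^2+4^{-k}\sigma_k^2h .
\]
We approximate $M_h$ by a normal variable, as in \cite{AR}. Split $M_h$ into $m$ i.i.d.\ increments. By the Cauchy--Schwarz inequality,
\[
\frac{mE|M_{h/m}|^3}{(\sigma_k^2h)^{3/2}}\le\Bigl(\frac3m+\frac{4^{-k}}{\sigma_k^2h}\Bigr)^{1/2}.
\]
Applying the Berry--Esseen theorem and letting $m\to\infty$, we obtain for $h\ge2^{-k}$
\[
\sup_z\bigl|P(M_h\le z\sigma_k\sqrt h)-\Phi(z)\bigr|\le\frac{C\,2^{-k}}{\sigma_k\sqrt h}\le\frac{C\,2^{-k/2}\log k}\theta .
\]
Take $z_k=\frac12\sqrt{\log k}$, so that $1-\Phi(z_k)\ge c_0k^{-1/4}$. For large $k$ in our sequence, both tails of $M_h$ beyond $\pm z_k\sigma_k\sqrt h$ then have probability at least $\frac12c_0k^{-1/4}$. Conditioning on $Y-M$, and using \eqref{eq:gauss} for $L$, we get for all $h\ge2^{-k}$
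\begin{equation}\label{eq:tails}
P\bigl(|Y_h|\ge z_k\sigma_k\sqrt h\bigr)\ge\tfrac12c_0k^{-1/4},\qquad
P\bigl(|L_h|\ge z_k\beta\sqrt h\bigr)\ge c_0k^{-1/4}.
\end{equation}

Fix $r>0$ and $n_0$ with $2^{1-n_0}<r$. For $n\ge n_0$ and $h=2^{-n}$, put
\[
\xi_n=Y_{r-h}-Y_{r-2h},\qquad\zeta_n=L_{r+2h}-L_{r+h},\qquad
\Lambda_n=\{|\xi_n\zeta_n|\ge\theta\beta h/4\}.
\]
The $\xi_n$ are independent and $\cF_r$-measurable. The $\zeta_n$ are independent, and jointly independent of $\cF_r$. So the events $\Lambda_n$ are independent. Since $z_k^2\sigma_k\ge\theta/4$, \eqref{eq:tails} gives $P(\Lambda_n)\ge\frac12c_0^2k^{-1/2}$ for $n_0\le n\le k$. Therefore
\[
\sum_nP(\Lambda_n)\ge\tfrac12c_0^2\,(k-n_0)\,k^{-1/2}
\]
for arbitrarily large $k$. The series diverges, and infinitely many $\Lambda_n$ occur a.s. On $\Lambda_n$ there are $s\in\{r-2h,r-h\}$ and $u\in\{r+h,r+2h\}$ with
\[
|Y_r-Y_s|\,|L_u-L_r|\ge\tfrac14|\xi_n\zeta_n|\ge\frac{\theta\beta}{64}(u-s).
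\]
This is \eqref{eq:limsup}, so Lemma~\ref{lem:div} applies. Together with Section~\ref{sec:suff}, we have proved the following dichotomy.

\begin{Th}\label{th:levy}
Let $Y$ be a real adapted L\'evy process.
\begin{enumerate}
\item[(i)] If \eqref{eq:levy} holds, then \eqref{eq:KY} holds path-wise for every semimartingale $Z$.
\item[(ii)] If \eqref{eq:levy} fails and $Z$ satisfies {\rm(B)}, then a.s.\ the Riemann sums diverge at every $t>0$ with $\Delta Z_t\ne-1$.
\end{enumerate}
In particular, for a bivariate L\'evy process $(Y,Z)$ in which $Z$ has a Brownian component, \eqref{eq:KY} holds path-wise if and only if \eqref{eq:levy} holds.
\end{Th}

By linearity in $Y$, part (i) extends to any dimension when each coordinate of $Y$ is a L\'evy process satisfying \eqref{eq:levy}.

For an example, let $\alpha=0$ and $\gamma>1$, and suppose that near the origin
\[
\nu(\dd y)=\frac{\dd y}{|y|^3\,\log(1/|y|)\,(\log\log(1/|y|))^\gamma}.
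\]
Then $\sigma^2(x)=\frac2{\gamma-1}(\log\log(1/x))^{1-\gamma}$ for small $x$. Under (B), the formula therefore holds path-wise exactly when $\gamma>3$. For every $\gamma$ and every $\eps>0$ we have $\int_{|y|<1}y^2\log^\eps(1/|y|)\,\nu(\dd y)=\infty$. So these paths have infinite variation even for the gauge $x^2\log^\eps(1/x)$, and in particular infinite $p$-variation for all $p<2$.

The negative results use the Brownian component of $Z$. For a particular $Z$ without one, rougher inputs may be admissible. If $Z$ is BV, for instance, then so is $G$, and \eqref{eq:error} with the first step of Lemma~\ref{lem:area} gives \eqref{eq:pathwise} for every c\`adl\`ag adapted $Y$. We have not determined the threshold for a given pure-jump $Z$ of unbounded variation.

\end{document}
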